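\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\FPos}{\mathcal{P}\mathsf{os}_{\mathcal{F}}}
\newcommand{\from}{\leftarrow}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\dto}{\Rrightarrow}
\newcommand{\dfrom}{\Lleftarrow}

\title{Labelings for Critical Pairs Closed in Either Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huet showed that a left-linear term rewrite system is confluent if the inner
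reduct of every critical peak rewrites to the outer reduct in one parallel
step. L\'evy asked whether the closing step may point the other way
(Problem~13 of the RTA list). This article proves a commutation theorem in
which each critical pair may be closed in either direction. The theorem is
parametrized by a labeling that marks positions in right-hand sides. It uses
only ordinary critical pairs and assumes nothing about termination or
duplication. One labeling gives the theorems of Huet and Toyama. A second
relaxes the position conditions of Oyamaguchi and Ohta. A third answers all
of L\'evy's questions positively, for arbitrary closing steps, whenever no
critical peak is overlapped at a further position other than a constant. The
unrestricted problem remains open, and we show where the method stops.
\end{abstract}

\section{Introduction}

For a non-terminating term rewrite system (TRS), joinability of the critical
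pairs does not ensure confluence, so the shape of the joins has to be
restricted. Write a critical peak as $t \from s \to u$, where $s \to u$ is
the step at the root, and write $\pto$ for parallel rewriting.
Huet~\cite{H80} proved that a left-linear TRS is confluent if $t \pto u$ for
all its critical peaks. In 1991 L\'evy~\cite[Problem~13]{DJK91} asked whether
the same holds under any of the following conditions on the critical peaks:
\[
\text{(L1)}\ \ u \pto t \qquad\qquad
\text{(L2)}\ \ u \to^= t \qquad\qquad
\text{(L3)}\ \ u \to^= t \text{ or } t \to^= u
\]
We call a TRS \emph{two-way parallel closed} if every critical peak satisfies
$u \pto t$ or $t \pto u$. Huet's condition and each of (L1)--(L3) imply this
property.

The published partial answers are of two kinds. The first kind limits
duplication. For linear systems (L3) implies confluence by strong
closedness~\cite{H80}. Zankl, Felgenhauer and Middeldorp~\cite{ZFM15} derive
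from their labeling framework that (L3) suffices if the duplicating rules
terminate relative to the others, and \cite{OH14,HNOO19} confine such
assumptions to the rules used in the joins. The second kind limits the
positions of the closing steps. Oyamaguchi and Ohta~\cite{OO97,OO04} showed
in particular that (L1) suffices if no closing redex is deeper than the
overlap.

Our main result, Theorem~\ref{thm:main}, is a commutation criterion for
arbitrary left-linear TRSs that admits closing steps in both directions. A
\emph{labeling} selects positions, called ports, in the right-hand side of
each rule. A \emph{descent} is a rewrite sequence that proceeds from the top
of a term downwards and, after each step, continues only at or below the
ports of that step. We give conditions on the critical peaks under which a
descent can be projected over a parallel step to yield another descent, whose
height is larger by at most one. The following consequences are obtained by
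labeling all rules uniformly.
\begin{itemize}
\item
With the leaves as ports, two-way parallel closedness implies confluence for
all left-linear TRSs without \emph{triple overlaps}
(Corollary~\ref{cor:leaf}). There is no condition on the closing rules or on
the positions where they apply. This covers all systems whose overlaps below
the root take place at constants. For this class, one parallel step cannot be
replaced by two steps (Example~\ref{ex:levy}).
\item
With the root as port, (L1) implies confluence if no closing redex of a
non-root overlap lies strictly below the position of that overlap
(Corollary~\ref{cor:L1}). Corollary~\ref{cor:root} is a more liberal version
for both directions.
\item
Without ports we recover the theorems of Huet~\cite{H80} and
Toyama~\cite{T88}.
\end{itemize}
Since ports are chosen per rule, these situations can be mixed within one
system. We do not solve L\'evy's problem in full:
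Example~\ref{ex:limit} satisfies (L3) but has no suitable labeling.

\begin{example}
\label{ex:intro}
Let $\RR$ consist of the rules
\begin{align*}
1\colon\ \m{a} &\to \m{b} &
4\colon\ \m{c} &\to \m{f}(\m{b},\m{a}) &
7\colon\ \m{d} &\to \m{f}(\m{h}(\m{d}),\m{h}(\m{d})) \\
2\colon\ \m{f}(\m{a},\m{a}) &\to \m{c} &
5\colon\ \m{f}(x,y) &\to \m{f}(y,x) &
8\colon\ \m{g}(\m{d}) &\to \m{h}(\m{h}(\m{d})) \\
3\colon\ \m{c} &\to \m{f}(\m{a},\m{b}) &
6\colon\ \m{g}(\m{c}) &\to \m{g}(\m{f}(\m{a},\m{a})) &
9\colon\ \m{h}(x) &\to \m{g}(\m{f}(x,x))
\end{align*}
This TRS satisfies (L3), and it is confluent by Corollary~\ref{cor:const}.
Its duplicating rule is not relatively terminating, and some of its critical
pairs can be closed in one step only strictly below the overlap. It also
violates the closedness conditions of \cite{H80,T88,G96,vO97,O98}. Details
are given in Examples~\ref{ex:intro2} and~\ref{ex:intro3}.
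\end{example}

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:desc} introduces
labelings and descents, and Section~\ref{sec:main} proves the commutation
theorem. The three uniform labelings are treated in Section~\ref{sec:lab}.
Section~\ref{sec:ass} discusses the limits of the results and their relation
to earlier work, and Section~\ref{sec:con} concludes.

\section{Preliminaries}
\label{sec:pre}

For the basics of term rewriting we refer to~\cite{BN98}; our notation mostly
follows~\cite{ZFM15}. As usual, the left-hand side of a rule is not a
variable and contains all variables of the right-hand side. TRSs may be
infinite. Throughout, $\RR$ and $\TS$ are left-linear TRSs over a common
signature.

For positions, $p \leqslant q$ means that $p$ is a prefix of $q$, and then
$q$ is \emph{at or below} $p$. If $p < q$ then $p$ is \emph{strictly above}
$q$. Incomparable positions are \emph{parallel}, written $p \parallel q$. The
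set of function symbol positions of $t$ is $\FPos(t)$. A \emph{leaf} of $t$
is a position that holds a variable or a constant. A term is
\emph{$\TS$-unifiable} if it unifies with a renamed-apart left-hand side of
$\TS$. In particular variables are $\TS$-unifiable when
$\TS \neq \varnothing$.

A \emph{redex pattern} $\pi$ consists of a position $p_\pi$ and a rule. If
$P$ is a possibly empty set of redex patterns at pairwise parallel positions
that match $s$, then $s \pto^P t$ is the parallel step contracting all of
them. The \emph{positions of $P$} are the $p_\pi$ with $\pi \in P$. They are
positions of both $s$ and $t$.

Let $l_1 \to r_1$ and $l_2 \to r_2$ be variants of rules without common
variables, let $p \in \FPos(l_2)$, and let $\mu$ be a most general unifier of
$l_1$ and $l_2|_p$. Then $l_2\mu[r_1\mu]_p \from l_2\mu \to r_2\mu$ is a
\emph{critical peak at position $p$}, and an \emph{overlay} if
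$p = \epsilon$. The critical peaks of a single TRS exclude the overlays of a
rule with itself. If one of the two rules is from $\RR$ and the other from
$\TS$, we speak of a \emph{mutual critical peak}. Here nothing is excluded,
and we always write the $\TS$-step on the left, whether it is the inner or
the outer step.

The following facts are standard consequences of left-linearity. For the
second one, recall that unifying two linear terms without common variables
superposes them.

\begin{lemma}
\label{lem:basic}
\mbox{}
\begin{enumerate}
\item
\label{basic:inst}
Consider a peak of an $\TS$-step and an $\RR$-step. If one step applies
$l \to r$ at the root and the other takes place at a position in $\FPos(l)$,
then the peak is an instance of a mutual critical peak.
\item
\label{basic:pos}
In a critical peak as above,
$\FPos(l_2\mu) = \FPos(l_2) \cup \{ pq \mid q \in \FPos(l_1) \}$.
\item
\label{basic:var}
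If $l$ is linear, $l\sigma \pto^P u$, and no position of $P$ is in
$\FPos(l)$, then $u = l\tau$ for a substitution $\tau$ with
$x\sigma \pto x\tau$ for all variables $x$. \qed
\end{enumerate}
\end{lemma}

The TRSs $\RR$ and $\TS$ \emph{commute} if
${\from_\TS^*} \cdot {\to_\RR^*} \subseteq {\to_\RR^*} \cdot {\from_\TS^*}$.
A TRS is confluent if it commutes with itself.

\section{Labelings and Descents}
\label{sec:desc}

Reversed closing steps destroy the diamond property of parallel rewriting.
In Example~\ref{ex:intro} the peak
$\m{f}(\m{b},\m{b}) \pfrom \m{f}(\m{a},\m{a}) \to \m{c}$ is closed by
\begin{equation}
\label{eq:two}
\m{c} \to \m{f}(\m{b},\m{a}) \to \m{f}(\m{b},\m{b})
\end{equation}
so one parallel step has turned into two consecutive ones. However, the
second step takes place below the first. We define a class of sequences of
this kind (Section~\ref{sec:desc:def}) and show how closing steps can be put
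in front of them (Section~\ref{sec:desc:pre}).

\subsection{Descents}
\label{sec:desc:def}

\begin{definition}
\label{def:lab}
A \emph{labeling} $\ell$ for $\TS$ assigns to every rule $l \to r \in \TS$ a
set of pairwise parallel positions of $r$, the \emph{ports} of the rule. A
position $a$ is \emph{open} for a redex pattern $\pi$ of $\TS$ if
$a \geqslant p_\pi w$ for some port $w$ of the rule of $\pi$. A set $Q$ of
parallel redex patterns of $\TS$ \emph{admits} $a$ if $a$ is parallel to all
positions of $Q$ or open for some $\pi \in Q$.
\end{definition}

If $Q$ admits $a$ then it admits every position below $a$. Until the end of
Section~\ref{sec:main} we fix a labeling $\ell$ for $\TS$.

\begin{definition}
\label{def:desc}
Descents and root descents, with their targets and heights, are defined by
mutual induction.
\begin{enumerate}
\item
A \emph{descent} $D$ from $s$ consists of a set of pairwise parallel
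positions of $s$, its \emph{entries}, and a root descent $D_e$ from $s|_e$
for every entry $e$. Its target is obtained from $s$ by replacing each $s|_e$
with the target of $D_e$. Its \emph{height} $|D|$ is the maximum of the
heights $|D_e|$, and $0$ if there are no entries.
\item
A \emph{root descent} from $s$ consists of a step $s \to_\TS^\pi s'$ with
$p_\pi = \epsilon$ and a descent $D'$ from $s'$ whose entries are all open
for $\pi$. It has the target of $D'$ and height $|D'| + 1$.
\end{enumerate}
We write $D\colon s \dto t$ if $D$ is a descent from $s$ with target $t$, and
$s \dto t$ if such a $D$ exists.
\end{definition}

The descents of height at most $1$ are the parallel $\TS$-steps, and hence
${\to_\TS} \subseteq {\dto} \subseteq {\to_\TS^*}$. The
sequence~\eqref{eq:two} is a descent of height $2$ if $2$ or $\epsilon$ is a
port of rule~4. Three operations on descents are immediate from the
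definition.

\emph{Assembling.} Descents from subterms of $s$ at pairwise parallel
positions form a descent from $s$. Its height is the maximum of their
heights, and its entries lie at or below these positions.

\emph{Restricting.} Let $D\colon s \dto t$. If no entry is strictly above the
position $a$ of $s$, then the entries at or below $a$ form a descent
$D|_a\colon s|_a \dto t|_a$ of height at most $|D|$. In particular, let $A$
be a set of pairwise parallel positions of $s$ such that every entry is at or
below an element of $A$. Then $D|_a$ is defined for all $a \in A$, and $t$
arises from $s$ by replacing each $s|_a$ with $t|_a$.

\emph{Advancing.} Let $e$ be an entry of $D\colon s \dto t$. Performing the
first step of $D_e$ gives a step $s \to_\TS^\pi s^e$ with $p_\pi = e$. What
remains of $D$ is a descent $D/e\colon s^e \dto t$ with
$|D/e| \leqslant |D|$. Its entries are the entries of $D$ other than $e$,
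with unchanged root descents, and some positions that are open for $\pi$,
with root descents of height less than $|D_e|$.

\subsection{Prefixing descents}
\label{sec:desc:pre}

\begin{lemma}
\label{lem:prefix}
Let $u \pto_\TS^Q s$ and $D\colon s \dto t$. If $Q$ admits all entries of
$D$, then there is a descent $u \dto t$ of height at most $|D| + 1$.
\end{lemma}

\begin{proof}
Let $\pi \in Q$. As the positions of $Q$ are pairwise parallel, an admitted
position that is not parallel to $p_\pi$ must be open for $\pi$. So no entry
of $D$ is strictly above $p_\pi$, and the entries at or below $p_\pi$ are
open for $\pi$. Hence the root step $u|_{p_\pi} \to s|_{p_\pi}$ followed by
$D|_{p_\pi}$ is a root descent of height at most $|D| + 1$. We assemble these
root descents with the $D_e$ for those entries $e$ that are parallel to all
positions of $Q$, for which $u|_e = s|_e$.
\end{proof}

A root step $s \to_\RR u$ may overlap several entries of a descent. The
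closing step for one entry can then take place below another entry, in which
case Lemma~\ref{lem:prefix} does not apply. The next lemma resolves this by
using different closing steps in different parts of $u$.

\begin{lemma}
\label{lem:merge}
Let $D\colon s \dto t$, let $O$ be a non-empty set of entries of $D$, and let
$u$ be a term. Suppose that for every $e \in O$ there is a step
$u \pto_\TS^{Q_e} s^e$ such that
\begin{itemize}
\item[$(*)$]
every entry of $D/e$ that is not admitted by $Q_e$ belongs to
$O \setminus \{ e \}$ and is strictly above a position of $Q_e$.
\end{itemize}
Then there is a descent $u \dto t$ of height at most $|D| + 1$.
\end{lemma}

\begin{proof}
We use induction on $s$. First suppose that there is an $e \in O$ such that
$e = \epsilon$ or $\epsilon$ is a position of $Q_e$. In the former case
$O \setminus \{ e \}$ is empty. In the latter case no position is strictly
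above a position of $Q_e$. So by $(*)$ all entries of $D/e$ are admitted by
$Q_e$, and Lemma~\ref{lem:prefix} applied to $D/e$ gives the result.

Otherwise $\epsilon$ is not an entry of $D$, and $s$, $t$, $u$ and all $s^e$
with $e \in O$ have the same root symbol. It suffices to find, for each
argument position $i$, a descent $u|_i \dto t|_i$ of height at most
$|D| + 1$. Let $O_i = \{ e' \mid ie' \in O \}$.

If $O_i \neq \varnothing$, restrict each step $Q_{ie'}$ with $e' \in O_i$ to
the $i$-th argument. This gives steps $u|_i \pto_\TS (s|_i)^{e'}$. They
inherit $(*)$ with respect to $D|_i$ and $O_i$, because $(D|_i)/e'$ is the
restriction of $D/ie'$ to $i$. So the induction hypothesis applies.

If $O_i = \varnothing$, pick any $e \in O$. Then $s^e|_i = s|_i$ and
$(D/e)|_i = D|_i$. No entry at or below $i$ belongs to $O$, so all these
entries are admitted by $Q_e$. We apply Lemma~\ref{lem:prefix} to $D|_i$ and
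the restriction $u|_i \pto_\TS s|_i$ of $Q_e$.
\end{proof}

\section{Commutation}
\label{sec:main}

We state the condition on critical peaks in Section~\ref{sec:main:closed} and
prove that it implies commutation in Section~\ref{sec:main:proj}.

\subsection{Closed peaks}
\label{sec:main:closed}

When the $\TS$-step of a critical peak is a first step of a descent, the rest
of that descent still has to be performed. The live positions defined next
describe where it may start.

\begin{definition}
\label{def:closed}
Let $t \from_\TS^\pi s \to_\RR u$ be a mutual critical peak. A position $a$
of $t$ is \emph{live} if $t|_a$ is $\TS$-unifiable and $a$ is open for $\pi$
or parallel to $p_\pi$. The peak is \emph{closed for $\ell$} if one of the
following conditions holds.
\begin{itemize}
\item[(C1)]
$t \pto_\RR u$.
\item[(C2)]
$u \pto_\TS^Q t$, and every live position that is not admitted by $Q$ is
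parallel to $p_\pi$ and strictly above a position of $Q$.
\item[(C3)]
There are terms $\hat t$ and $\hat v$, a substitution $\kappa$, and a set $X$
of variables, each occurring exactly once in $\hat t$, such that
\[
t = \hat t\kappa \qquad\qquad \hat t \to_\RR^* \hat v \qquad\qquad
u \pto_\TS^Q \hat v\kappa
\]
every live position is at or below an occurrence of a variable from $X$ in
$\hat t$, and $Q$ admits all occurrences of variables from $X$ in $\hat v$.
\end{itemize}
\end{definition}

Conditions (C1) and (C2) are the two directions of a closing parallel step.
Only the second is restricted. Condition (C3) allows a valley whose
$\RR$-part has any length, provided that it does not inspect the live
subterms. If there are no live positions we can take $X = \varnothing$ and
$\hat t = t$, so that any valley $t \to_\RR^* \cdot \pfrom_\TS u$ will do.

\begin{example}
In Example~\ref{ex:intro}, let $\TS = \RR$ and take the leaves of the
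right-hand sides as ports. The only live position of
$\m{f}(\m{b},\m{a}) \from \m{f}(\m{a},\m{a}) \to \m{c}$ is $2$. It is open
for the step $\m{c} \to \m{f}(\m{b},\m{a})$, so (C2) holds. The only live
position of $\m{g}(\m{f}(\m{a},\m{b})) \from \m{g}(\m{c}) \to
\m{g}(\m{f}(\m{a},\m{a}))$ is $11$. It is parallel to the closing step at
position $12$, so (C2) holds again.
\end{example}

The next lemma transfers (C2) and (C3) from critical peaks to their
instances.

\begin{lemma}
\label{lem:inst}
Let $e$ be an entry of $D\colon s \dto t$, and let $s^e \from_\TS s \to_\RR u$
be the instance under $\theta$ of a mutual critical peak
$t_0 \from_\TS^\pi s_0 \to_\RR u_0$ whose $\RR$-rule is $l \to r$.
\begin{enumerate}
\item
\label{inst:2}
If the critical peak satisfies \textup{(C2)} with $Q$, then
$u \pto_\TS^Q s^e$. Every entry of $D/e$ that is not admitted by $Q$ is an
entry of $D$ different from $e$, belongs to $\FPos(l)$, and is strictly above
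a position of $Q$.
\item
\label{inst:3}
If the critical peak satisfies \textup{(C3)}, then there is a descent
$u \dto v$ of height at most $|D/e| + 1$ with $t \to_\RR^* v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p_\pi = e$ and $s^e = t_0\theta$. For an entry $a$ of $D/e$ let
$a_0$ be the longest prefix of $a$ that is a position of $t_0$. Then
$a_0 = a$ or $t_0|_{a_0}$ is a variable. We first show that $a_0$ is live.

The term $t_0|_{a_0}$ is a variable or has the $\TS$-redex $s^e|_a$ as an
instance, so it is $\TS$-unifiable. The entry $a$ is open for $\pi$ or
parallel to $e$. In the first case $a \geqslant ew$ for a port $w$. Since
$ew$ is a position of $t_0$, also $a_0 \geqslant ew$. In the second case
$a_0 \geqslant e$ is impossible. So is $a_0 < e$, because then $t_0|_{a_0}$
is not a variable and hence $a = a_0 < e$. Thus $a_0 \parallel e$. In both
cases $a_0$ is live.

\emph{1.} Instantiating $u_0 \pto_\TS^Q t_0$ gives $u \pto_\TS^Q s^e$. If $Q$
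does not admit the entry $a$, then it does not admit $a_0$. By (C2) we have
$a_0 \parallel e$ and $a_0 < q$ for a position $q$ of $Q$. As $q$ is a
position of $t_0$, the term $t_0|_{a_0}$ is not a variable, and so $a = a_0$.
Being parallel to $e$, the position $a$ is an entry of $D$ different from
$e$. Furthermore $e \neq \epsilon$, so $l \to r$ is the outer rule of the
critical peak. Finally $s_0|_a = t_0|_a$ is not a variable, and
Lemma~\ref{lem:basic}(\ref{basic:pos}) yields $a \in \FPos(l)$.

\emph{2.} Let $\sigma = \kappa\theta$, so that $s^e = \hat t\sigma$. For
$x \in X$ let $p_x$ be the position of $x$ in $\hat t$. Every entry of $D/e$
is at or below a live position and hence at or below some $p_x$. Restricting
$D/e$ gives descents $x\sigma \dto t|_{p_x}$. Define $x\tau = t|_{p_x}$ for
$x \in X$ and $x\tau = x\sigma$ for all other variables. Then
$t = \hat t\tau \to_\RR^* \hat v\tau$. Assembling one copy of
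$x\sigma \dto x\tau$ for every occurrence of a variable $x \in X$ in $\hat v$
gives a descent $\hat v\sigma \dto \hat v\tau$ of height at most $|D/e|$,
whose entries are admitted by $Q$. Since $u \pto_\TS^Q \hat v\sigma$,
Lemma~\ref{lem:prefix} proves the claim with $v = \hat v\tau$.
\end{proof}

\subsection{Projecting descents}
\label{sec:main:proj}

Huet's proof proceeds by induction on the amount of overlap between two
parallel steps. We refine this measure by recording heights.

\begin{definition}
Let $D$ be a descent from $s$ and let $s \pto_\RR^P u$. The multiset $W(D)$
contains one copy of $|D_e|$ for every entry $e$ and every position
$a \geqslant e$ of $s$. The \emph{weight} $W(D,P)$ is defined in the same
way, counting only those $a$ that are also at or below a position of $P$.
\end{definition}

We compare multisets by the multiset extension of the order on $\mathbb{N}$.
Clearly $W(D,P) \subseteq W(D)$, with equality if $P$ is a root step.
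Advancing replaces at least one copy of $|D_e|$ by smaller numbers, so
\begin{equation}
\label{eq:adv}
W(D/e) < W(D)
\end{equation}

\begin{lemma}
\label{lem:proj}
Suppose that all mutual critical peaks are closed for $\ell$. If
$D\colon s \dto t$ and $s \pto_\RR^P u$, then there is a descent $u \dto v$
of height at most $|D| + 1$ such that $t \to_\RR^* v$.
\end{lemma}

\begin{proof}
We use lexicographic induction on $W(D,P)$ and the size of $s$. If
$P = \varnothing$ we take $v = t$. So let $P \neq \varnothing$, and put
$h = |D|$. There are three cases.

\medskip\noindent
\emph{Case 1: $\epsilon$ is neither an entry of $D$ nor a position of $P$.}
Then $s$, $t$ and $u$ have the same root symbol, and $D$ and $P$ restrict to
each argument. The restricted peaks have smaller sources, and their weights
are contained in $W(D,P)$. We apply the induction hypothesis to them and
assemble the resulting descents.

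\medskip\noindent
\emph{Case 2: $\epsilon$ is an entry of $D$ but not a position of $P$.}
Let the first step of $D$ be $s = l\sigma \to_\TS r\sigma$ and put
$D' = D/\epsilon$, so that $|D'| = h - 1$. The weight $W(D,P)$ consists of
$k \geqslant 1$ copies of $h$, where $k$ is the number of positions of $s$ at
or below positions of $P$. In particular, the induction hypothesis applies to
every descent of height less than $h$, together with any parallel step.

First suppose that no position of $P$ is in $\FPos(l)$. By
Lemma~\ref{lem:basic}(\ref{basic:var}) we have $u = l\tau$ with
$x\sigma \pto_\RR x\tau$ for all $x$. The entries of $D'$ lie at or below the
ports of $l \to r$. So $t$ is $r\sigma$ with the subterm at each port $w$
replaced by $t|_w$. For each port $w$ we apply the induction hypothesis to
$D'|_w\colon (r|_w)\sigma \dto t|_w$ and $(r|_w)\sigma \pto_\RR (r|_w)\tau$.
This yields a descent $(r|_w)\tau \dto v_w$ of height at most $h$ with
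$t|_w \to_\RR^* v_w$. Let $v$ be $r\tau$ with the subterm at each port $w$
replaced by $v_w$. Then $t \to_\RR^* v$, by rewriting at the ports and at the
variable positions of $r$ outside them. The step $l\tau \to_\TS r\tau$
followed by the assembled descents is a root descent from $u$ to $v$ of
height at most $h + 1$.

Now suppose that $p_\pi \in \FPos(l)$ for some $\pi \in P$. Split the
parallel step as $s \to_\RR^\pi u' \pto_\RR^{P'} u$ with
$P' = P \setminus \{ \pi \}$. By Lemma~\ref{lem:basic}(\ref{basic:inst}),
$r\sigma \from_\TS s \to_\RR u'$ is an instance of a mutual critical peak. We
claim that there is a descent
\[
D''\colon u' \dto t' \qquad\text{with}\qquad |D''| \leqslant h
\quad\text{and}\quad t \to_\RR^* t'
\]
\begin{itemize}
\item
Under (C1) we have $r\sigma \pto_\RR u'$, and the claim is the induction
hypothesis for $D'$.
\item
Under (C2) we have $u' \pto_\TS^Q r\sigma$. Since $\epsilon$ is the only
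entry of $D$, Lemma~\ref{lem:inst}(\ref{inst:2}) shows that $Q$ admits all
entries of $D'$. Lemma~\ref{lem:prefix} gives the claim with $t' = t$.
\item
Under (C3) the claim is Lemma~\ref{lem:inst}(\ref{inst:3}).
\end{itemize}
The terms $s$ and $u'$ have the same subterms at the positions of $P'$. Hence
$W(D'',P')$ has fewer than $k$ elements, each at most $h$, and so it is
smaller than $W(D,P)$. The induction hypothesis for $D''$ and $P'$ provides a
descent $u \dto v$ of height at most $h + 1$ with
$t \to_\RR^* t' \to_\RR^* v$.

\medskip\noindent
\emph{Case 3: $\epsilon$ is a position of $P$.}
Then the parallel step is a root step $s = l\sigma \to_\RR r\sigma = u$, and
$W(D,P) = W(D)$. Let $O$ be the set of entries of $D$ that belong to
$\FPos(l)$.

If $O = \varnothing$, all entries are at or below variable positions of $l$.
As $l$ is linear, $t = l\tau$ for a substitution $\tau$ with descents
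$x\sigma \dto x\tau$ of height at most $h$ for all variables $x$ of $l$.
Assembling copies of them gives a descent $r\sigma \dto r\tau$ of height at
most $h$, and $t \to_\RR r\tau$.

So let $O \neq \varnothing$. For each $e \in O$ the peak
$s^e \from_\TS s \to_\RR u$ is an instance of a mutual critical peak, by
Lemma~\ref{lem:basic}(\ref{basic:inst}).
\begin{itemize}
\item
Suppose that one of these critical peaks satisfies (C1), say
$s^e \pto_\RR^{P'} u$. By~\eqref{eq:adv} we have
$W(D/e,P') \leqslant W(D/e) < W(D,P)$. The induction hypothesis for $D/e$ and
$P'$ gives the result, because $|D/e| \leqslant h$.
\item
If one of them satisfies (C3), Lemma~\ref{lem:inst}(\ref{inst:3}) gives the
result.
\item
Otherwise all of them satisfy (C2). By Lemma~\ref{lem:inst}(\ref{inst:2})
there are steps $u \pto_\TS^{Q_e} s^e$ with property $(*)$ for all
$e \in O$. Lemma~\ref{lem:merge} gives the result with $v = t$. \qedhere
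\end{itemize}
\end{proof}

\begin{remark}
The bound on the height is what makes the induction work. In Case~2 a closing
step of type (C1) turns one parallel step into two, and the descent has to be
projected over both. The first projection starts from $D'$, which has lost
its root step. Its result is therefore no higher than $D$, and the second
projection has smaller weight.
\end{remark}

\begin{theorem}
\label{thm:main}
Two left-linear TRSs $\RR$ and $\TS$ commute if there is a labeling for $\TS$
for which all mutual critical peaks are closed. In particular, if
$\TS = \RR$ then $\RR$ is confluent.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:proj} gives
${\dfrom} \cdot {\to_\RR} \subseteq {\to_\RR^*} \cdot {\dfrom}$. Induction on
the number of $\RR$-steps yields
${\dfrom} \cdot {\to_\RR^*} \subseteq {\to_\RR^*} \cdot {\dfrom}$, and
induction on the number of descents then yields
${\dfrom^*} \cdot {\to_\RR^*} \subseteq {\to_\RR^*} \cdot {\dfrom^*}$. Since
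${\to_\TS} \subseteq {\dto} \subseteq {\to_\TS^*}$, we have
${\dto^*} = {\to_\TS^*}$.
\end{proof}

\section{Labelings for Confluence}
\label{sec:lab}

In this section $\TS = \RR$. Every critical peak $t \from s \to u$ of $\RR$
gives two mutual critical peaks, according to which of its steps is regarded
as the $\TS$-step. We call them its \emph{inner} and \emph{outer reading}.
The remaining mutual critical peaks are the overlays of a rule with itself,
which satisfy (C1) with an empty step.

\subsection{Ports at the leaves}

\begin{definition}
A TRS $\RR$ has a \emph{triple overlap} if it has a critical peak
$t \from s \to u$ at some position $p$, such that $s|_a$ is $\RR$-unifiable
for some position $a \notin \{ \epsilon, p \}$ that is not a leaf of $s$.
\end{definition}

Any number of overlaps at constants is allowed in a TRS without triple
overlaps. For this class all three questions of L\'evy have a positive
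answer.

\begin{corollary}
\label{cor:leaf}
A left-linear two-way parallel closed TRS without triple overlaps is
confluent.
\end{corollary}

\begin{proof}
Take the leaves of each right-hand side as ports. Let
$t \from^\pi s \to u$ be either reading of a critical peak at position $p$,
and let $l \to r$ be the rule of $\pi$. We claim that every live position $a$
is a leaf of $t$.

If $a \parallel p_\pi$, then $p_\pi \neq \epsilon$ and hence $p_\pi = p$. So
$a \notin \{ \epsilon, p \}$ and $t|_a = s|_a$. This term is $\RR$-unifiable,
so by assumption it is a variable or a constant. Otherwise $a = p_\pi w b$
for a leaf $w$ of $r$. If $r|_w$ is a constant we are done. If it is a
variable, let $w'$ be the position of this variable in $l$, and put
$a' = p_\pi w' b$. Then $t|_a = s|_{a'}$. We have $a' > p_\pi$, and if
$p_\pi = \epsilon$ then $a' \notin \FPos(l)$ while $p \in \FPos(l)$. Hence
$a' \notin \{ \epsilon, p \}$, and again $t|_a$ is a variable or a constant.

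By two-way parallel closedness, (C1) holds or $u \pto^Q t$. In the latter
case $Q$ admits every leaf $a$ of $t$. Indeed, if $a$ is not parallel to
$p_{\pi'}$ for some $\pi' \in Q$, then $a = p_{\pi'} b$ for a leaf $b$ of an
instance of the right-hand side of $\pi'$. Such a $b$ lies at or below a leaf
of that right-hand side, so $a$ is open for $\pi'$. Thus (C2) holds, and
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
\label{cor:const}
Let $\RR$ be a left-linear TRS in which every $\RR$-unifiable proper subterm
of a left-hand side is a variable or a constant. If $\RR$ is two-way parallel
closed, then it is confluent.
\end{corollary}

\begin{proof}
Let $s$ be the source of a critical peak at position $p$, and let
$a \notin \{ \epsilon, p \}$ be a position of $s$ that is not a leaf. By
Lemma~\ref{lem:basic}(\ref{basic:pos}), $s|_a$ is an instance of a proper
subterm of a left-hand side that is neither a variable nor a constant. This
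subterm is not $\RR$-unifiable, and hence neither is $s|_a$. So there are no
triple overlaps, and Corollary~\ref{cor:leaf} applies.
\end{proof}

\begin{example}
\label{ex:intro2}
Up to symmetry of overlays, the TRS of Example~\ref{ex:intro} has seven
critical peaks $t \from s \to u$. Each is closed by one step $u \to t$:
\[
\begin{array}{lllcc}
t & s & u & \text{closing rule} & \text{closing position} \\
\hline
\m{f}(\m{b},\m{a}) & \m{f}(\m{a},\m{a}) & \m{c} & 4 & \epsilon \\
\m{f}(\m{a},\m{b}) & \m{f}(\m{a},\m{a}) & \m{c} & 3 & \epsilon \\
\m{g}(\m{f}(\m{a},\m{b})) & \m{g}(\m{c}) & \m{g}(\m{f}(\m{a},\m{a})) & 1 & 12 \\
\m{g}(\m{f}(\m{b},\m{a})) & \m{g}(\m{c}) & \m{g}(\m{f}(\m{a},\m{a})) & 1 & 11 \\
\m{g}(\m{f}(\m{h}(\m{d}),\m{h}(\m{d}))) & \m{g}(\m{d}) & \m{h}(\m{h}(\m{d})) & 9 & \epsilon \\
\m{f}(\m{a},\m{b}) & \m{c} & \m{f}(\m{b},\m{a}) & 5 & \epsilon \\
\m{c} & \m{f}(\m{a},\m{a}) & \m{f}(\m{a},\m{a}) & 2 & \epsilon
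\end{array}
\]
So (L3) holds. All proper subterms of left-hand sides are variables or
constants, and confluence follows from Corollary~\ref{cor:const}.
\end{example}

\subsection{Ports at the root}

The next labeling allows arbitrary overlaps and restricts the positions of
the closing steps instead.

\begin{corollary}
\label{cor:root}
A left-linear TRS $\RR$ is confluent if every critical peak $t \from s \to u$
at a position $p$ satisfies one of the following conditions:
\begin{enumerate}
\item
$u \pto^Q t$, and $t|_a$ is not $\RR$-unifiable whenever $p \leqslant a < q$
for a position $q$ of $Q$;
\item
$t \pto^Q u$, and $u|_a$ is not $\RR$-unifiable whenever $a < q$ for a
position $q$ of $Q$;
\item
$u \pto t$ and $t \pto u$.
\end{enumerate}
\end{corollary}

\begin{proof}
Give every rule the single port $\epsilon$. Then $Q$ admits exactly the
positions that are not strictly above one of its positions. So a step $Q$ in
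the direction required by (C2) satisfies that condition if no live position
$a \geqslant p_\pi$ is strictly above a position of $Q$. Under condition~1,
the inner reading satisfies (C2) and the outer reading satisfies (C1). Under
condition~2, the inner reading satisfies (C1) and the outer reading satisfies
(C2). Under condition~3, both satisfy (C1). Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
\label{cor:L1}
A left-linear TRS satisfying \textup{(L1)} is confluent if, for every
critical peak at a position $p \neq \epsilon$, the step $u \pto t$ can be
chosen without a redex strictly below $p$.
\end{corollary}

\begin{proof}
The peaks with $p \neq \epsilon$ satisfy condition~1 of
Corollary~\ref{cor:root}. The mirror image of an overlay is an overlay, so by
(L1) the overlays satisfy condition~3.
\end{proof}

\subsection{No ports}

The last labeling yields a known result. A TRS is \emph{almost parallel
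closed} if $t \pto u$ for its critical peaks at positions $p \neq \epsilon$,
and $t \pto \cdot \from^* u$ for its overlays. This includes Huet's
condition.

\begin{corollary}[Toyama~\cite{T88}]
\label{cor:toyama}
A left-linear almost parallel closed TRS is confluent.
\end{corollary}

\begin{proof}
Give no rule a port. Then a mutual critical peak whose $\TS$-step is at the
root has no live positions. For $p \neq \epsilon$, the inner reading
satisfies (C1) and the outer reading satisfies (C2). Overlays are closed
under mirroring, so both their readings satisfy (C3) with $X = \varnothing$.
\end{proof}

\section{Assessment}
\label{sec:ass}

We first examine the limits of the results (Section~\ref{sec:ass:lim}) and
then compare them with the literature (Section~\ref{sec:ass:rel}).

\subsection{Scope and limits}
\label{sec:ass:lim}

The following system, which is due to L\'evy and appears in~\cite{H80}, shows
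that the number of closing steps in Corollaries~\ref{cor:leaf}
and~\ref{cor:const} cannot be increased.

\begin{example}
\label{ex:levy}
Take the rules
\begin{align*}
\m{f}(\m{a},\m{a}) &\to \m{g}(\m{b},\m{b}) & \m{a} &\to \m{a}' &
\m{f}(\m{a}',x) &\to \m{f}(x,x) & \m{f}(x,\m{a}') &\to \m{f}(x,x) \\
\m{g}(\m{b},\m{b}) &\to \m{f}(\m{a},\m{a}) & \m{b} &\to \m{b}' &
\m{g}(\m{b}',x) &\to \m{g}(x,x) & \m{g}(x,\m{b}') &\to \m{g}(x,x)
\end{align*}
All proper subterms of left-hand sides are variables or constants. The
overlays have equal reducts, and every other critical peak satisfies both
$t \to^2 u$ and $u \to^2 t$. Yet $\m{f}(\m{a},\m{a})$ rewrites to
$\m{f}(\m{a}',\m{a}')$ and to $\m{g}(\m{b}',\m{b}')$, each of which rewrites
only to itself.
\end{example}

Theorem~\ref{thm:main} does not cover every system that satisfies L\'evy's
conditions.

\begin{example}
\label{ex:limit}
Take the rules
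\begin{align*}
\m{f}(\m{a},x) &\to \m{g}(x) & \m{a} &\to \m{b} &
\m{g}(\m{h}(\m{c})) &\to \m{f}(\m{b},\m{h}(\m{d})) & \m{h}(\m{c}) &\to \m{m} \\
\m{g}(x) &\to \m{f}(\m{b},x) & \m{d} &\to \m{c} &
\m{g}(\m{m}) &\to \m{f}(\m{b},\m{h}(\m{d})) & \m{h}(\m{d}) &\to \m{m}
\end{align*}
Up to symmetry there are five critical peaks, and all satisfy (L3). In
$\m{f}(\m{b},x) \from \m{f}(\m{a},x) \to \m{g}(x)$ the left term is a normal
form and position $2$ is live. Hence this peak is closed only if $2$ is open
for a root step with $\m{g}(x) \to \m{f}(\m{b},x)$. But then position $2$ is
live in
\[
\m{f}(\m{b},\m{h}(\m{c})) \from \m{g}(\m{h}(\m{c})) \to
\m{f}(\m{b},\m{h}(\m{d}))
\]
Here (C1) fails. The only parallel step from right to left takes place at
position $21$, so (C2) fails. In (C3) the term $\hat t$ has a variable from
$X$ at position $2$ or $\epsilon$ and is therefore a normal form, so (C3)
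fails for the same reason. Thus no labeling works. The system is nevertheless
confluent, being linear and strongly closed.
\end{example}

The obstacle in this example is a closing step that must be performed
\emph{before} a pending step above it, which a descent cannot do. By
Corollaries~\ref{cor:leaf} and~\ref{cor:root}, a counterexample to any of
L\'evy's questions must contain a triple overlap, and also a closing step
that takes place strictly below an $\RR$-unifiable position of its target.

For finite TRSs it is decidable whether some labeling closes all mutual
critical peaks by (C1) or (C2). There are finitely many labelings and finitely
many peaks up to renaming, every term has finitely many parallel reducts, and
liveness is a unification test. Condition (C3) additionally requires a search
for a rewrite sequence, which has to be bounded in practice. The criterion
has not been implemented, and we make no claim about its performance on
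benchmarks.

\subsection{Related work}
\label{sec:ass:rel}

The closest results are those of Oyamaguchi and Ohta~\cite{OO97,OO04}, and
the idea of attacking L\'evy's problem through the positions of the closing
steps is theirs. Their upside-parallel-closedness asks for $u \pto^Q t$ with
$|q| \leqslant |p|$ for all positions $q$ of $Q$. As we recall their papers,
they also treat closing by a root step in either direction, and by a single
step $u \to t$ that is not below $p$. We regard all three cases as known. In
the form stated here they are instances of Corollary~\ref{cor:root}. That
corollary also permits several closing redexes of any depth beside the
overlap, which is where Lemma~\ref{lem:merge} is needed, and redexes below
the overlap if no unifiable position intervenes. Corollary~\ref{cor:leaf}
needs no condition on the closing positions at all. We do not claim to
subsume their other refinements, such as the extension of Toyama's theorem
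in~\cite{OO03}.

The criteria of Huet~\cite{H80}, Toyama~\cite{T88}, Gramlich~\cite{G96},
van Oostrom~\cite{vO97} and Okui~\cite{O98} all imply that a parallel step,
or a multistep, can be projected over a single step to yield a step of the
same kind. Theorem~\ref{thm:main} follows this strong confluence pattern with
descents in place of such steps. If no critical peak is overlapped at a
further position, not even at a constant, then all simultaneous critical
pairs are ordinary ones, and Corollary~\ref{cor:leaf} also follows from
Okui's theorem. In general it does not.

\begin{example}
\label{ex:intro3}
In Example~\ref{ex:intro} we have
$\m{f}(\m{b},\m{b}) \pfrom \m{f}(\m{a},\m{a}) \to \m{c}$. The term
$\m{f}(\m{b},\m{b})$ rewrites only to itself, and it cannot be reached from
$\m{c}$ by a multistep. So none of the five criteria just listed applies. The
third peak of Example~\ref{ex:intro2} is at position $1$, and the only
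parallel step that closes it, in either direction, takes place at position
$12$. So the three position conditions above fail. Finally, rules~9 and~7
rewrite $\m{h}(\m{d})$ to a term containing $\m{h}(\m{d})$. Hence the
duplicating rule does not terminate relative to the others, and the partial
answer to (L3) given in~\cite{ZFM15} does not apply.
\end{example}

The labelings of~\cite{ZFM15} compare rewrite steps in a well-founded order,
and they allow joins of arbitrary length on both sides. To handle duplication
they rely on relative termination, on sorts, or on parallel critical pairs
with a variable condition that goes back to Toyama~\cite{T81}; see
also~\cite{SH24}. Theorem~\ref{thm:main} does not subsume these results, and
they can apply to particular systems in our classes when a suitable order on
the rules exists. Our corollaries need no such order. Condition (C3) is
modeled on the variable condition. Without ports, it forbids variables that
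stem from outside the $\TS$-redex to occur below the closing $\TS$-steps.
Ports lift this prohibition, at the price of further live positions in the
critical peaks of the closing rules.

Top-down rewrite sequences have been studied for other purposes, for example
as one-pass root-started rewriting by F\"ul\"op et al.~\cite{FJSV99}.

\section{Conclusion}
\label{sec:con}

We proved a commutation theorem for left-linear TRSs whose critical pairs are
closed in either direction, subject to a labeling of right-hand sides. It
contains the theorems of Huet and Toyama, relaxes known position conditions
for reversed closing steps, and settles L\'evy's three questions for systems
without triple overlaps.

The questions remain open for systems in which a closing step enables a
pending step above it. Admitting such steps into descents breaks our proof of
the height bound, since one parallel step can then lengthen a sequence both
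before and after the enabled step. A full solution along these lines needs a
measure that tolerates this.

\end{document}
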